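\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{The Structure of Discrete Uniformly Distributed Measures in Euclidean Space}
\author{Claude}
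\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Let $\mu$ be a uniformly distributed measure on $\R^d$, that is, a Radon
measure giving equal mass to balls of equal radius centred on its support.
The problem of describing such measures goes back to Christensen and to
Kirchheim and Preiss. For discrete measures with unbounded support it has
remained open even in the plane. We determine their structure in every
dimension: the support lies on a round cylinder
$\R^e\times\{w\in\R^{d-e}:|w|=c\}$ and is a finite union of orbits of a
group of screw motions isomorphic to $\Z^e$. More generally, the points of a
locally finite set have finitely many distance distributions if and only if
they form finitely many orbits under its symmetry group. These distributions
determine the set up to finitely many congruence classes. An example in the
plane shows that one distance distribution does not force one orbit.
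The proof combines Gaussian moment estimates with a unique continuation
argument across hyperplanes.
\end{abstract}

\section{Introduction}

Let $\mu$ be a nonzero Radon measure on $\R^d$, and let $B(x,t)$ denote the
open ball with centre $x$ and radius $t$. The measure $\mu$ is
\emph{uniformly distributed} if
\begin{equation}\label{eq:ud}
 \mu(B(x,t))=\mu(B(y,t))
 \qquad(x,y\in\operatorname{spt}\mu,\ t>0).
\end{equation}
We call such a measure \emph{discrete} if it has an atom. Letting $t\to0$ in
\eqref{eq:ud} then shows that $\mu$ is a multiple of the counting measure of a
locally finite set $X$. For any locally finite set $X$, we call the function
\[
 N_{X,x}(t)\coloneqq|X\cap B(x,t)|\qquad(t>0)
\]
the \emph{profile} of the point $x\in X$. It records the distances from $x$ to
the other points, with multiplicity. Thus \eqref{eq:ud} says that all points
of $X$ have the same profile. For spherical codes this is the distance
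invariance of Delsarte, Goethals and Seidel \cite{DGS}.

Uniformly distributed measures were studied by Christensen \cite{C}, and they
are central to the rectifiability theorem of Preiss \cite{P}. Invariant
measures on orbits of closed groups of isometries are the obvious examples.
There are others, such as surface measure on the cone
\begin{equation}\label{eq:cone}
 x_4^2=x_1^2+x_2^2+x_3^2;
\end{equation}
see Kowalski and Preiss \cite{KoP}. Kirchheim and Preiss \cite{KP} proved that
the support is always a real analytic variety. They described the uniformly
distributed measures on the line, and those with bounded support in the plane.
Laurain and Petrache \cite{LP} treated measures whose support is a connected
curve, and noted that, apart from these cases and codimension one, the
classification problem remained open.

Every locally finite set is an analytic variety, so in the discrete case the
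analyticity theorem gives no information. In particular, it leaves open
whether an aperiodic point set in the plane can be uniformly distributed, and
whether there is a discrete example shaped like the cone \eqref{eq:cone} at
large scales. We show that neither can happen. Write $\Sym(X)$ for the group
of isometries of $\R^d$ preserving $X$.

\begin{theorem}\label{thm:main}
Let $X\subset\R^d$ be a nonempty locally finite set. The points of $X$ have
only finitely many distinct profiles if and only if $\Sym(X)$ has only
finitely many orbits on $X$. Moreover, for every finite set $\cN$ of
functions, the locally finite subsets of $\R^d$ all of whose profiles belong
to $\cN$ form finitely many congruence classes.
\end{theorem}

No density or repetitivity assumption is made on $X$. For a single profile we
obtain the following normal form.

\begin{corollary}\label{cor:form}
Let $X$ be the support of a discrete uniformly distributed measure $\mu$ on
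$\R^d$. Then there are an integer $0\le e\le d$, a basis $v_1,\ldots,v_e$ of
$\R^e$, commuting orthogonal maps $R_1,\ldots,R_e$ of $\R^{d-e}$, and a finite
set $S\subset\R^e\times\R^{d-e}$ such that $X$ is congruent to
\begin{equation}\label{eq:form}
 \bigl\{\bigl(a+k_1v_1+\cdots+k_ev_e,\ R_1^{k_1}\cdots R_e^{k_e}w\bigr):
 (a,w)\in S,\ k\in\Z^e\bigr\},
\end{equation}
and $|w|$ is constant on $S$. In particular, $t^{-e}\mu(B(x,t))$ has a finite
positive limit as $t\to\infty$. If $e=d$, then $X$ is a finite union of
translates of a lattice.
\end{corollary}

In the plane, the case $e=1$ can be made explicit. For $0<\alpha\le1/4$, put
$A_\alpha\coloneqq\{-\alpha,\alpha\}+\Z$.

\begin{corollary}\label{cor:plane}
Let $X\subset\R^2$ be the support of a discrete uniformly distributed measure,
and suppose that $X$ is unbounded. Then $X$ is a finite union of translates of
a lattice of rank two, or $X$ is similar to one of the sets
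\begin{equation}\label{eq:strips}
 A_\alpha\times\{0\},\qquad
 (A_\alpha\times\{0\})\cup((A_\alpha+\beta)\times\{h\}),
\end{equation}
where in the second case $h>0$, and $\alpha=1/4$ or $2\beta\in\Z$.
Each set in \eqref{eq:strips} is a single orbit of its symmetry group.
\end{corollary}

\begin{remark}\label{rem:scope}
\begin{enumerate}[label=(\roman*)]
\item Delone, Dolbilin, Shtogrin and Galiulin \cite{DDSG}, and Dolbilin,
Lagarias and Senechal \cite{DLS}, characterized crystals among Delone sets by
counting congruence classes of neighbourhoods of bounded radius.
Theorem~\ref{thm:main} uses all radii, but it requires only the distances from
the centre of a neighbourhood.

\item The number of congruence classes in Theorem~\ref{thm:main} can exceed
one, since there are noncongruent lattices with the same theta series
\cite{CS}. The number of orbits can exceed the number of profiles, already in
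the plane; see Example~\ref{ex:plane}.

\item Corollary~\ref{cor:form} has no counterpart for general uniformly
distributed measures. The cone \eqref{eq:cone} is unbounded, but its symmetry
group is compact.

\item Our results do not give a complete classification of uniformly
distributed measures. We do not list the finite data for which
\eqref{eq:form} satisfies \eqref{eq:ud}, and we do not treat supports of
positive dimension. Already for $e=0$, such a list would contain the spherical
embeddings of all primitive strongly regular graphs.
\end{enumerate}
\end{remark}

The proof passes to a minimal family of limits of translates of $X$.
Expansions of Gaussian integrals, a tool from \cite{P,KP}, show that each
member of this family is at bounded Hausdorff distance from a subspace. We
then prove that it is determined by its intersection with one large ball. The
reduction from balls to half-spaces follows Boyle and Lind \cite{BL}. The main
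step is the half-space statement, Proposition~\ref{prop:half}. Its starting
point is a nearest-point observation of a kind familiar from the study of
spherical means \cite{AQ}.

Section~2 contains the compactness and moment lemmas. In Section~3 we prove
Theorem~\ref{thm:main} and its corollaries. Section~4 gives three examples
that delimit these results.

\section{Preliminaries}

Fix a finite set $\cN$ of functions, and let $\Sigma$ be the family of
nonempty locally finite subsets of $\R^d$ whose profiles all lie in $\cN$.
We may assume that every member of $\cN$ occurs as a profile. Let $\Delta$
consist of $0$ and the points of discontinuity of the members of $\cN$. Then
$\Delta$ meets every bounded interval in a finite set, and
\begin{equation}\label{eq:Delta}
 |x-y|\in\Delta\qquad(x,y\in X\in\Sigma).
\end{equation}
Choose $r>0$ with $\Delta\cap(0,r)=\varnothing$, so that the members of
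$\Sigma$ are $r$-separated. Choose $\rho>0$ such that distinct members of
$\cN$ already differ on $(0,\rho]$. The \emph{$L$-cluster} of $X$ at $x\in X$
is the set $X\cap B(x,L)$ with the marked point $x$. Points with congruent
$\rho$-clusters therefore have the same profile.

For $r$-separated sets we write $X_j\to X$ if every point of $X$ is a limit of
points $x_j\in X_j$, and every limit of points $x_{j_k}\in X_{j_k}$ belongs to
$X$. With this convergence, the $r$-separated subsets of $\R^d$, including
$\varnothing$, form a compact metrizable space. If $X_j\to X$ and $a_j\to a$,
then $\dist(a_j,X_j)\to\dist(a,X)$, where $\dist(a,\varnothing)=\infty$.
We denote the orthogonal projection onto a subspace $W$ by $\pi_W$.

\begin{lemma}\label{lem:clusters}
Let $L,\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item The $L$-clusters of members of $\Sigma$ form finitely many congruence
classes.
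\item Suppose that $x_j\in X_j\in\Sigma$, $X_j\to X$ and $x_j\to x$. For all
large $j$, some isometry maps the $L$-cluster of $X$ at $x$ onto that of $X_j$
at $x_j$, and moves each of its points by less than $\eps$. Moreover,
$X\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $L$-cluster has boundedly many points, and by \eqref{eq:Delta} there are
finitely many possibilities for their mutual distances. This proves (i).

For each $y\in X\cap B(x,L)$, choose $y_j\in X_j$ with $y_j\to y$. A
convergent sequence in $\Delta$ is eventually constant. Hence, for large $j$,
the map $y\mapsto y_j$ preserves distances and takes values in $B(x_j,L)$.
Suppose that it misses a point $z_j\in X_j\cap B(x_j,L)$ for infinitely many
$j$. Along a subsequence, $z_j\to y\in X$ and $|z_j-x_j|$ is constant, so that
$|y-x|<L$. Separation gives $z_j=y_j$ for large $j$, a contradiction. Thus the
map is eventually a congruence of clusters. Passing to a subsequence on which
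$N_{X_j,x_j}$ is constant and letting $L\to\infty$, we obtain
$N_{X,x}\in\cN$. This applies to every $x\in X$.
\end{proof}

The next lemma is the usual construction of a minimal dynamical system.

\begin{lemma}\label{lem:minimal}
For every $X\in\Sigma$ there is a nonempty family $\Omega\subset\Sigma$ of
limits of translates of $X$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is closed under translations and nonempty limits.
\item Let $p\in P\in\Omega$ and $L,\eps>0$. There is $R$ such that, whenever
$x\in Q\in\Omega$, some isometry $g$ maps the $L$-cluster of $P$ at $p$ onto
the $L$-cluster of $Q$ at a point $q\in B(x,R)$ and satisfies
\[
 |(gy-q)-(y-p)|<\eps\qquad(y\in P\cap B(p,L)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clusters}, the members of $\Sigma$ containing $0$ form a
compact space. Call a subset of this space invariant if it contains $Y-y$
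whenever it contains $Y$ and $y\in Y$. The closure of an invariant set is
invariant. By Zorn's lemma, the closure of $\{X-x:x\in X\}$ contains a minimal
nonempty closed invariant set $\Xi$. Let $\Omega$ consist of all translates of
members of $\Xi$. Then (i) holds.

For (ii), Lemma~\ref{lem:clusters}(ii) gives an open neighbourhood $O$ of
$P-p$ in $\Xi$ such that the required isometry exists, with $q=0$, for every
$Q\in O$. The sets
\[
 O_R\coloneqq\{Y\in\Xi:Y-y\in O\text{ for some }y\in Y\cap B(0,R)\}
\]
are open and increase with $R$. They cover $\Xi$ by minimality, so one of them
equals $\Xi$. Apply this to $Y=Q-x$.
\end{proof}

From now on, $\Omega$ denotes a family as in Lemma~\ref{lem:minimal}. Two sets
which share a large cluster are constrained in the following two ways.

\begin{lemma}\label{lem:equidistant}
Let $P,Y\in\Sigma$ and $x\in P$. If $P$ and $Y$ agree on $B(x,\rho)$, then
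\[
 \dist(x,P\setminus Y)=\dist(x,Y\setminus P).
\]
\end{lemma}

\begin{proof}
We have $N_{P,x}=N_{Y,x}$. Hence every ball centred at $x$ contains equally
many points of $P\setminus Y$ and of $Y\setminus P$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $R_0>0$ such that for every $K>0$ there is $\delta>0$ with the
following property. If $x\in P\in\Omega$, $Y\in\Sigma$ and
$P\cap B(x,R_0)\subset Y$, then
\[
 \dist(u,Y)\ge\delta
 \qquad\text{for all }u\in P\setminus Y\text{ with }|u-x|\le K.
\]
\end{lemma}

\begin{proof}
Among the clusters of members of $\Omega$, choose one whose affine hull has
maximal dimension. Applying Lemma~\ref{lem:minimal}(ii) to it, we obtain $R_0$
such that $P\cap B(x,R_0)$ has the same affine hull as $P$ whenever
$x\in P\in\Omega$.

Choose $\delta\in(0,1)$ smaller than the distance between any two distinct
elements of $\Delta\cap[0,K+R_0+1]$. Suppose that $u'\in Y$ and
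$|u-u'|<\delta$. By \eqref{eq:Delta}, every point of $P\cap B(x,R_0)$ is
equidistant from $u$ and $u'$. The same is then true of every point of its
affine hull, and in particular of $u$. Thus $u=u'\in Y$, a contradiction.
\end{proof}

For $P\in\Sigma$ and $T>0$, put
\[
 G_T(z)\coloneqq T^2\log\sum_{y\in P}\exp\Bigl(-\frac{|y-z|^2}{2T^2}\Bigr)
 \qquad(z\in\R^d).
\]
For $x\in P$, the value $G_T(x)$ depends only on the profile of $x$. Let
$\Ex_{z,T}$ and $\Var_{z,T}$ refer to a random point $y\in P$ chosen with
probability proportional to its term in this sum. Differentiation gives
\begin{equation}\label{eq:derivatives}
\begin{aligned}
 \nabla G_T(z)&=\Ex_{z,T}(y-z),\\
 D^2G_T(z)(v,v)&=T^{-2}\Var_{z,T}\langle y,v\rangle-|v|^2,\\
 D^3G_T(z)(v,v,v)&=T^{-4}\,\Ex_{z,T}\langle y-\Ex_{z,T}y,v\rangle^3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:moments}
For $P\in\Sigma$ there are constants $T_0$ and $C$ such that, if $T\ge T_0$
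and $\dist(z,P)\le T$, then
\[
 \Ex_{z,T}|y-z|^3\le CT^3,\qquad
 \|D^2G_T(z)\|\le C,\qquad
 \|D^3G_T(z)\|\le C/T.
\]
\end{lemma}

\begin{proof}
Choose one point of $P$ for each profile that occurs, and let $T_0$ exceed the
diameter of the chosen set. Then $N_{P,x'}(t)\le N_{P,x}(t+T_0)$ for all
$x,x'\in P$. Fix $x\in P$ with $|x-z|\le T$, and put $n\coloneqq N_{P,x}(2T)$.
Every ball of radius $T/2$ contains at most $n$ points of $P$. Hence
$B(z,kT)$ contains at most $C_dk^dn$ points for $k\ge1$, where $C_d$ depends
only on $d$. The sum defining $G_T(z)$ is at least $n\exp(-9/2)$. Therefore
\[
 T^{-3}\,\Ex_{z,T}|y-z|^3
 \le C_d\exp(9/2)\sum_{k\ge1}k^{d+3}\exp\bigl(-(k-1)^2/2\bigr).
\]
The other two bounds follow from \eqref{eq:derivatives}.
\end{proof}

\section{Proof of the main results}

We first determine the shape of the members of $\Omega$ at large scales.

\begin{proposition}\label{prop:flat}
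There are a subspace $E\subset\R^d$ and a constant $C_0$ such that every
$P\in\Omega$ satisfies
\begin{align}
 |\pi_{E^\perp}(x-y)|&\le C_0\qquad(x,y\in P),\label{eq:thin}\\
 \dist(a,\pi_EP)&\le C_0\qquad(a\in E).\label{eq:dense}
\end{align}
\end{proposition}

\begin{proof}
For $v\in\R^d$, Lemma~\ref{lem:minimal}(ii) shows that
$\sup_{x,y\in P}\langle x-y,v\rangle$ is independent of $P\in\Omega$. The
vectors $v$ for which it is finite form a subspace. Let $E$ be the orthogonal
complement of this subspace. Then \eqref{eq:thin} holds for large $C_0$.

Fix $P\in\Omega$ with $0\in P$. Let $P_1$ be the set of points of $P$ with the
same profile as $0$, let $W$ be its linear span, and choose a basis
$w_1,\ldots,w_m\in P_1$ of $W$. Apply Lemma~\ref{lem:minimal}(ii) to a cluster
at $0$ containing the $\rho$-clusters at $0,w_1,\ldots,w_m$. We obtain $R$
such that for every $x\in P$ there are points
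\[
 q,\ q+w_1',\ \ldots,\ q+w_m'\in P_1,\qquad |q-x|<R,
\]
where $(w_i')$ has the same Gram matrix as $(w_i)$. In particular, $(w_i')$ is
a basis of $W$. Also, $P$ lies within distance $R$ of $W$, so $E\subset W$.

Since $G_T(q+w_i')=G_T(q)$, the bound on $D^2G_T$ in Lemma~\ref{lem:moments}
bounds $\langle\nabla G_T(q),w_i'\rangle$ for each $i$. It also bounds
$\nabla G_T(x)-\nabla G_T(q)$. Hence there are constants $C_1,T_1$ with
\begin{equation}\label{eq:gradient}
 |\pi_W\nabla G_T(x)|\le C_1\qquad(x\in P,\ T\ge T_1).
\end{equation}
Let the symmetric matrix $H$ be a limit of $D^2G_T(0)$ along a sequence
$T\to\infty$. By the bound on $D^3G_T$, we have
$\nabla G_T(x)-\nabla G_T(0)\to Hx$ along this sequence for each fixed $x$.
Thus \eqref{eq:gradient} shows that $\langle x,Hw\rangle$ is bounded on $P$
for every $w\in W$. In other words,
\begin{equation}\label{eq:H}
 HW\subset E^\perp.
\end{equation}
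This holds for every such limit $H$, and $E\subset W$. By
\eqref{eq:derivatives}, \eqref{eq:gradient} and \eqref{eq:H}, every unit
vector $\omega\in E$ therefore satisfies
\begin{equation}\label{eq:mean-variance}
 \Ex_{0,T}\langle y,\omega\rangle=O(1),\qquad
 T^{-2}\Var_{0,T}\langle y,\omega\rangle\longrightarrow1
 \qquad(T\to\infty).
\end{equation}

Now suppose that \eqref{eq:dense} fails for every $C_0$. After translations,
there are $P_k\in\Omega$ containing $0$ and $c_k\in E$ with
$\dist(c_k,\pi_EP_k)=|c_k|\to\infty$. Consequently,
\begin{equation}\label{eq:hole}
 2\langle y,c_k\rangle\le|y|^2\qquad(y\in P_k).
\end{equation}
Along a subsequence, $P_k\to P\in\Omega$ and $c_k/|c_k|\to\omega\in E$. Then
$0\in P$, and $\eta\coloneqq-\langle y,\omega\rangle/T$ is nonnegative on $P$.
The Cauchy--Schwarz inequality, Lemma~\ref{lem:moments} and the first part of
\eqref{eq:mean-variance} give
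\[
 (\Ex_{0,T}\eta^2)^2\le\Ex_{0,T}\eta\cdot\Ex_{0,T}\eta^3=O(1/T).
\]
This contradicts the second part of \eqref{eq:mean-variance}.
\end{proof}

We next introduce the objects used to continue a set across a hyperplane. For
a subspace $V\subset E$, let $p_V$ be the orthogonal projection onto
$V\oplus E^\perp$. A set $S\subset V\oplus E^\perp$ is a \emph{$V$-shadow} if,
for every finite $S_0\subset S$ and every $\eps>0$, there is $P\in\Omega$ with
\[
 \dist(s,p_VP)<\eps\qquad(s\in S_0).
\]
Subsets and closures of $V$-shadows are $V$-shadows, and so are their
translates by vectors of $V\oplus E^\perp$. If every point of $S$ is a limit
of points $s_k\in S_k$, where each $S_k$ is a $V$-shadow, then $S$ is a
$V$-shadow. For $V'\subset V$, the map $p_{V'}$ sends $V$-shadows to
$V'$-shadows. By \eqref{eq:thin}, any two points $s,s'$ of a $V$-shadow
satisfy
\begin{equation}\label{eq:thin-shadow}
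 |\pi_{E^\perp}(s-s')|\le C_0.
\end{equation}

A \emph{$V$-triple} $(F^+,F^-,Q)$ consists of $r$-separated sets
$F^+,F^-\subset V\oplus E^\perp$ and a set $Q\in\Omega$, such that
$F^+\ne\varnothing$ and $F^+\cup p_VQ$ is a $V$-shadow. We call it
\emph{equidistant} if
\begin{equation}\label{eq:equidistant}
 \dist(p_Vq,F^+)=\dist(p_Vq,F^-)
\end{equation}
for every $q\in Q$. The following lemma lowers the dimension of $V$.

\begin{lemma}\label{lem:descent}
Let $(F^+,F^-,Q)$ be a $V$-triple, let $\omega\in V$ be a unit vector, and put
$V'\coloneqq V\cap\omega^\perp$. Suppose that $0\in F^+$, that
$\langle f,\omega\rangle\le0$ for all $f\in F^+$, and that
\eqref{eq:equidistant} holds for all $q\in Q$ with
$\langle q,\omega\rangle\ge\rho$. Then there is $Q'\in\Omega$ such that
\[
 (F^+\cap\omega^\perp,\ F^-\cap\omega^\perp,\ Q')
\]
is an equidistant $V'$-triple.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flat}, the sets $Q-t\omega$ all meet one bounded set.
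Hence $Q-t_k\omega\to Q'\in\Omega$ for some sequence $t_k\to\infty$. The set
$(F^+\cap\omega^\perp)\cup p_{V'}Q'$ lies in the closure of
$p_{V'}(F^+\cup p_VQ)$, so it is a $V'$-shadow.

Let $q'\in Q'$, and choose $q_k\in Q$ with $q_k-t_k\omega\to q'$. Write
$p_Vq_k=a_k+h_k\omega$ with $a_k\perp\omega$. Then
$a_k\to a\coloneqq p_{V'}q'$ and $h_k\to\infty$. For a locally finite set $F$,
put
\[
 m_k(F)\coloneqq\dist(p_Vq_k,F)^2-h_k^2
 =\inf_{f\in F}\bigl(|a_k-f|^2-2h_k\langle f,\omega\rangle\bigr).
\]
If $\langle f,\omega\rangle>0$ for some $f\in F$, then $m_k(F)\to-\infty$.
Otherwise,
\begin{equation}\label{eq:face}
 m_k(F)\longrightarrow\dist(a,F\cap\omega^\perp)^2.
\end{equation}
Indeed, the points of $F\cap\omega^\perp$ give the upper bound. Along any
subsequence on which $m_k(F)$ is bounded, the minimizing points $f$ are
bounded, and so range over a finite set. As $h_k\to\infty$, they eventually
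lie in $\omega^\perp$. This gives the lower bound.

By hypothesis, $m_k(F^+)=m_k(F^-)$ for large $k$, and $m_k(F^+)\ge0$. Thus
\eqref{eq:face} applies to both sets, and $a$ has the same distance from
$F^+\cap\omega^\perp$ and $F^-\cap\omega^\perp$.
\end{proof}

\begin{proposition}\label{prop:half}
Let $P\in\Omega$ and $Y\in\Sigma$, and let $\omega\in E$ be a unit vector.
Suppose that $0\in P$, and that $P$ and $Y$ agree on the open half-space
$\{z:\langle z,\omega\rangle>0\}$. Then $0\in Y$.
\end{proposition}

\begin{proof}
Suppose that $0\notin Y$. By Lemma~\ref{lem:equidistant}, the $E$-triple
$(P\setminus Y,Y\setminus P,P)$ satisfies the hypotheses of
Lemma~\ref{lem:descent}. By Proposition~\ref{prop:flat}, every
$u\in P\cap\omega^\perp$ is within a fixed distance of some $x\in P$ with
$\langle x,\omega\rangle\ge R_0$. Lemma~\ref{lem:gap} therefore gives
$\delta>0$ such that $(P\setminus Y)\cap\omega^\perp$ has distance at least
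$\delta$ from $Y$. Hence, for some subspace $V\subset E$, there is an
equidistant $V$-triple $(F^+,F^-,Q)$ with
\begin{equation}\label{eq:apart}
 \dist(F^+,F^-)\ge\delta.
\end{equation}
Choose such a triple with $\dim V$ as small as possible.

We claim that there is $\ell>0$ such that $\pi_VF^+$ meets every open ball of
radius $\ell$ in $V$. This is clear if $V=0$. Suppose that the claim fails.
The set $\pi_VF^+$ is locally finite by \eqref{eq:thin-shadow}, so there are
$f_k\in F^+$ and $c_k\in V$ with
\[
 \dist\bigl(c_k,\pi_V(F^+-f_k)\bigr)=|c_k|\longrightarrow\infty.
\]
By \eqref{eq:dense} and \eqref{eq:thin-shadow}, the sets $Q-f_k$ all meet one
bounded set. Pass to a subsequence along which $F^+-f_k$, $F^--f_k$ and
$Q-f_k$ converge, and $c_k/|c_k|\to\omega'\in V$. The three limits form an
equidistant $V$-triple satisfying \eqref{eq:apart}. Its first set contains $0$
and, as in \eqref{eq:hole}, lies in $\{z:\langle z,\omega'\rangle\le0\}$.
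Lemma~\ref{lem:descent} now contradicts the minimality of $\dim V$. This
proves the claim.

Call a finite set $S\subset V\oplus E^\perp$ \emph{admissible} if its distinct
points have distances greater than $\delta/3$, and $\pi_VS$ lies in an open
ball of radius $\ell$ in $V$. Admissibility is preserved by translations and
by small perturbations of the points. By \eqref{eq:thin-shadow}, admissible
$V$-shadows have bounded diameter, and hence bounded cardinality. Let $M$ be
the largest such cardinality.

By the definition of a shadow, there is $P'\in\Omega$ such that $p_VP'$
contains an admissible set of $M$ points. By Lemma~\ref{lem:minimal}(ii), the
set $Q$ contains arbitrarily good approximations to translates of any finite
subset of $P'$. Hence $p_VQ$ also contains an admissible set $S$ of $M$
points. By the claim, there is $f\in F^+$ such that $\pi_Vf$ and $\pi_VS$ lie
in a common open ball of radius $\ell$. By \eqref{eq:equidistant} and
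\eqref{eq:apart}, every point of $p_VQ$ has distance at least $\delta/2$ from
$F^+$. Thus $S\cup\{f\}$ is an admissible set of $M+1$ points. It is contained
in the $V$-shadow $F^+\cup p_VQ$, contrary to the choice of $M$.
\end{proof}

\begin{proposition}\label{prop:rigid}
For every $P\in\Omega$ there is $L>0$ with the following property. If
$Y\in\Sigma$ agrees with $P$ on $B(z,L)$ for some $z\in P$, then $Y=P$.
\end{proposition}

\begin{proof}
Otherwise there are $z_j\in P$ and $Y_j\in\Sigma\setminus\{P\}$ such that the
distance $L_j$ from $z_j$ to the symmetric difference of $P$ and $Y_j$ tends
to infinity. By Lemma~\ref{lem:equidistant}, for large $j$ there is
$u_j\in P\setminus Y_j$ with $|z_j-u_j|=L_j$. Pass to a subsequence such that
\[
 P-u_j\to P',\qquad Y_j-u_j\to Y',\qquad (z_j-u_j)/L_j\to\omega.
\]
Then $0\in P'\in\Omega$, and $\omega\in E$ by \eqref{eq:thin}.

Every compact subset of $\{z:\langle z,\omega\rangle>0\}$ lies in
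$B(z_j-u_j,L_j)$ for large $j$. Hence $P'$ and $Y'$ agree on this half-space.
By \eqref{eq:dense}, there is $x\in P'$ with $\langle x,\omega\rangle>R_0$. In
particular, $Y'$ is nonempty, so $Y'\in\Sigma$. Proposition~\ref{prop:half}
gives $0\in Y'$, that is, $\dist(u_j,Y_j)\to0$.

On the other hand, choose $x_j\in P$ with $x_j-u_j\to x$. For large $j$ we
have $B(x_j,R_0)\subset B(z_j,L_j)$, and $|x_j-u_j|$ is bounded. By
Lemma~\ref{lem:gap}, the numbers $\dist(u_j,Y_j)$ are bounded away from zero,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Points in the same orbit have the same profile, which gives one implication.
For the other, let $X\in\Sigma$, and take $\Omega$ from
Lemma~\ref{lem:minimal}. Choose $P\in\Omega$, and take $L$ from
Proposition~\ref{prop:rigid}. Since $P$ is a limit of translates of $X$,
Lemma~\ref{lem:clusters}(ii) provides a congruent copy of $X$ which agrees
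with $P$ on a ball of radius $L$ centred in $P$. Hence $X$ is congruent to
$P$.

Suppose that an isometry $g$ maps the $L$-cluster of $P$ at $p$ onto the
$L$-cluster at $p'$. Then $gP\in\Sigma$ agrees with $P$ on $B(p',L)$, so
$gP=P$. By Lemma~\ref{lem:clusters}(i), the group $\Sym(P)$ has finitely many
orbits on $P$.

We have also shown that the conclusion of Proposition~\ref{prop:rigid} holds
for every member of $\Sigma$. Suppose that $X_1,X_2,\ldots\in\Sigma$ are
pairwise noncongruent. We may assume that they contain $0$ and converge to
some $X\in\Sigma$. By Lemma~\ref{lem:clusters}(ii) and the conclusion of
Proposition~\ref{prop:rigid} for $X$, the set $X_j$ is congruent to $X$ for
all large $j$. This contradiction proves the last assertion.
\end{proof}

For Corollary~\ref{cor:form}, we identify the matrix $H$ in \eqref{eq:H} and
apply Bieberbach's theorem.

\begin{proof}[Proof of Corollary~\ref{cor:form}]
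We may replace $\R^d$ by the affine hull of $X$. By the preceding proof, we
may also assume that $0\in X\in\Omega$. In the proof of
Proposition~\ref{prop:flat} for $P=X$, we then have $W=\R^d$. By
\eqref{eq:gradient}, there is a sequence $T\to\infty$ along which
$\nabla G_T(0)\to b$ and $D^2G_T(0)\to H$.

The matrix $H$ is symmetric, so \eqref{eq:H} shows that it vanishes on $E$.
By \eqref{eq:derivatives} and \eqref{eq:thin}, the matrix $H+I$ is positive
semidefinite and its quadratic form vanishes on $E^\perp$. Thus
$H=-\pi_{E^\perp}$. Since $G_T$ is constant on $X$, Taylor's formula and
Lemma~\ref{lem:moments} give
\[
 2\langle b,x\rangle=|\pi_{E^\perp}x|^2\qquad(x\in X).
\]
The right side is bounded, so $b\in E^\perp$. After moving the origin to $b$,
the function $|\pi_{E^\perp}x|$ is constant on $X$.

No nonzero $b'\in E^\perp$ makes $|\pi_{E^\perp}x-b'|$ constant on $X$, since
$X$ lies in no hyperplane. Moreover, the linear part of a symmetry of $X$
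preserves $E$. Consequently, every symmetry has the form
\[
 (a,w)\longmapsto(\gamma a,Rw)\qquad(a\in E,\ w\in E^\perp),
\]
where $\gamma$ is an isometry of $E$ and $R$ is orthogonal.

A symmetry is determined by its values on a finite affinely spanning subset of
$X$. Hence only finitely many symmetries move the origin by less than a given
amount. The action of $\Sym(X)$ on $E$ therefore has finite kernel and
discrete image. It is cocompact by Theorem~\ref{thm:main} and
\eqref{eq:dense}. By Bieberbach's theorem \cite{B}, a discrete cocompact group
of isometries of $E$ contains a full lattice of translations with finite
index. Let $K\le\Sym(X)$ be the preimage of this lattice.

The group $K$ is finitely generated and has finite commutator subgroup. Each
generator thus has finitely many conjugates, so the centre of $K$ has finite
index. Choose a torsion-free subgroup of finite index in the centre. It meets
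the finite kernel trivially, and so acts faithfully on $E$ as a lattice of
rank $e\coloneqq\dim E$. It has finitely many orbits on $X$. A basis of this
subgroup and a set $S$ of orbit representatives give \eqref{eq:form}. The
remaining assertions follow from this formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
By Corollary~\ref{cor:form}, we need only consider $e=1$. Then we may write
\[
 X=(A\times\{0\})\cup(A'\times\{h\}),\qquad h>0,
\]
where $A,A'\subset\R$ have a common period, $A\ne\varnothing$, and $A'$ may be
empty. For $F\subset\R$, put
$n_{F,a}(t)\coloneqq\mathbf1_F(a+t)+\mathbf1_F(a-t)$.

The differences of elements of $A\cup A'$ form a periodic locally finite set
$\Theta$. For large $t\in\Theta$, neither $\sqrt{t^2+h^2}$ nor
$\sqrt{t^2-h^2}$ lies in $\Theta$. For such $t$ and $a\in A$, the numbers of
points of $X$ at distances $t$ and $\sqrt{t^2+h^2}$ from $(a,0)$ are therefore
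$n_{A,a}(t)$ and $n_{A',a}(t)$, respectively. The same holds with the two
lines interchanged. By periodicity, the functions $n_{A,a}$ $(a\in A)$ and
$n_{A',a'}$ $(a'\in A')$ all coincide on $\R$, and $n_{A',a}$ is independent
of $a\in A$.

Let $a_1<a_2$ be consecutive points of $A$. The identity
$n_{A,a_1}=n_{A,a_2}$ says that
\[
 \psi(t)\coloneqq\mathbf1_A(a_1+t)-\mathbf1_A(a_2-t)
\]
has period $a_2-a_1$. Since $\psi$ vanishes on $[0,a_2-a_1]$, it vanishes
identically. Thus $A$ is symmetric about the midpoint of each gap, and its
gaps alternate between two possibly equal lengths. After a similarity,
$A=A_\alpha$.

If $A'\ne\varnothing$, the same argument applies to $A'$. Its two gap lengths
are those of $A$, as they can be read off from $n_{A',a'}$. Hence
$A'=A_\alpha+\beta$ for some $\beta$. The identity
$n_{A',\alpha}=n_{A',-\alpha}$ gives
\[
 \beta-2\alpha\equiv\pm(\beta+2\alpha)\pmod1,
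\]
so $\alpha=1/4$ or $2\beta\in\Z$.

In either case, horizontal translations and vertical mirrors preserving $X$
act transitively on $A_\alpha\times\{0\}$. The same is true when $A'$ is
empty. If there are two lines, the half-turn about $(\beta/2,h/2)$ preserves
$X$ and interchanges them.
\end{proof}

\section{Sharpness of the main results}

The sets \eqref{eq:strips} are single orbits. Our first example shows that
this fails for doubly periodic sets.

\begin{example}[One profile and several orbits]\label{ex:plane}
Let $\Lambda$ be the hexagonal lattice, with coordinates taken in a basis of
unit vectors at an angle of $120^\circ$. Rotation by $60^\circ$ is the map
$(a,b)\mapsto(a-b,a)$. Its nonzero orbits on $\Lambda/4\Lambda$ are
\[
\begin{aligned}
 O_1&=\{\pm(1,0),\pm(0,1),\pm(1,1)\},\\
 O_2&=\{\pm(1,2),\pm(2,1),\pm(1,3)\},\\
 O_3&=\{(2,0),(0,2),(2,2)\}.
\end{aligned}
\]
Cosets in the same orbit contain equally many vectors of each length. Put
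\[
 (s_0,\ldots,s_5)\coloneqq
 \bigl((1,0),(2,1),(3,1),(3,0),(3,3),(0,3)\bigr),\qquad
 X\coloneqq\bigcup_{i=0}^5(s_i+4\Lambda).
\]
The difference $s_i-s_j$ lies in $O_1$ exactly when $i-j\equiv\pm1\pmod6$. It
lies in $O_3$ exactly when $\{i,j\}$ is $\{0,3\}$, $\{1,5\}$ or $\{2,4\}$.
Thus, for each $i$, the set $X-s_i$ consists of $4\Lambda$, two cosets from
$O_1$, two from $O_2$ and one from $O_3$. All points of $X$ therefore have the
same profile.

The nearest neighbours of $(1,0)$ are $(0,-1)$ and $(2,1)$, which subtend an
angle of $180^\circ$ there. The nearest neighbours of $(2,1)$ are $(1,0)$ and
$(3,1)$, which subtend an angle of $120^\circ$. Hence $\Sym(X)$ is not
transitive on $X$.
\end{example}

\begin{example}[No translational symmetry]\label{ex:helix}
The set $\{(k,\cos k,\sin k):k\in\Z\}\subset\R^3$ is an orbit of a screw
motion, so it has one profile. As $\pi$ is irrational, no nonzero translation
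preserves it. Thus the maps $R_i$ in \eqref{eq:form} cannot be omitted.
\end{example}

\begin{example}[Distances without multiplicities]\label{ex:multiplicity}
Let $X=\Z^d\setminus\{0\}$. For $x\in X$ and $v\in\Z^d$, at least one of $x+v$
and $x-v$ belongs to $X$. Hence all points of $X$ have the same set of
distances, which is the homogeneity condition of Gr\"unbaum and Kelly
\cite{GK}. Nevertheless, $\Sym(X)$ is finite. Theorem~\ref{thm:main} therefore
fails if multiplicities are ignored.
\end{example}

\end{document}
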